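\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\pp}{\mathbf P}
\newcommand{\Af}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\Hb}{\overline H}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Non-polynomial deformations]
{A short construction of the non-polynomial deformations of Calabi-Yau hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Calabi-Yau hypersurfaces, toric varieties, Kodaira-Spencer map.}
\subjclass{Primary: 14M25}
\maketitle
\tableofcontents
\setcounter{section}{-1}

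\section{Introduction.}

A Calabi-Yau hypersurface $X$ in a toric variety $\pp$ can be moved by varying its equation, but these polynomial deformations need not fill $H^1(X,\cT_X)$. Katz and Morrison wrote down the remaining deformations for two-parameter models (see \cite{cdfkm}). The general theorem is due to Mavlyutov \cite{m2}. It starts from a big and nef hypersurface in a complete toric variety and produces explicit flat families $\cX\subset\cP$ over the affine line with central fiber $X\subset\pp$. For quasismooth $X$, their Kodaira-Spencer classes are the classes $\gamma^l_B$ of \cite{m1}, up to scalars and polynomial classes. In the Calabi-Yau case, a basis of $H^1(X,\cT_X)$ is thereby realized by global deformations. This paper gives a short, self-contained proof of that theorem.

The argument in \cite{m2} reglues two open subsets of $\pp$ by the flow of a root, computes the cocycle of $\cX$ from explicit trivializations, and takes the basis from the calculation of the chiral ring in \cite{m1}. Later constructions realize the families as complete intersections in a toric variety of higher dimension, whose fan has to be built first \cite{m3,m4,lm,p}, or use polyhedral divisors \cite{iv,hi}. We keep Mavlyutov's ideas of regluing and of moving different monomials in different ways, and need no auxiliary variety. One observation about cones, Lemma~\ref{l:main}, lists the infinitesimal deformations, provides the charts, and shows that the family is proper. The hypersurface is extended by a single formula, because the exponents of a monomial are monotone along a line. Its Kodaira-Spencer class follows by functoriality, and no result of \cite{m1} or \cite{m2} is used.

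Several other ingredients have precedents. The monotonicity is implicit in the coordinates of \cite{m3}, where all deformations belonging to one edge of a reflexive polytope are combined. The geometry of Lemma~\ref{l:main} also underlies the Minkowski decompositions of \cite[Section~6]{iv}. The \v Cech description of $H^1(\pp,\cT_\pp)$ is that of Ilten \cite{i}, and direct comparisons with $H^1(X,\cT_X)$ appear in \cite{amp,am}. Our proof also repairs two points of \cite{m2}, which we cite in its arXiv version: the choice of charts (Remark~\ref{r:charts}) and the matching formula (Remark~\ref{r:match}).

The paper is arranged as follows. Section~\ref{s:i} finds a basis of the non-polynomial infinitesimal deformations. Section~\ref{s:d} constructs the families (Theorems~\ref{t:P} and~\ref{t:X}). Section~\ref{s:k} identifies their Kodaira-Spencer classes (Theorem~\ref{t:KS}), which completes the proof.

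\section{Infinitesimal deformations and chains of generators.}\label{s:i}

After fixing notation we prove the lemma on cones. We then use it to compute $H^1(\pp,\cT_\pp)$ and compare this space with $H^1(X,\cT_X)$.

Let $N$ be a lattice of rank $d$ with dual $M$, and let $\pp$ be the complex toric variety of a complete fan $\Sigma$ in $N_\RR$. Cones are cones of $\Sigma$ unless stated otherwise, and {\it generators} are the primitive vectors $e_i$ of its rays. To $e_i$ belong a divisor $D_i$ and a homogeneous coordinate $x_i$. Put $\partial_i=\partial/\partial x_i$, and $\chi^m=\prod_i x_i^{\langle m,e_i\rangle}$ for $m\in M$. An open toric subvariety $U\subset\pp$ is a good quotient of the set of those $x$ for which $\{e_i:x_i=0\}$ lies in one cone of the fan of $U$ (see \cite[Theorem~2.1]{c}). We write $|U|$ for the support of this fan. Tangent sheaves are sheaves of derivations.

For simplicial $\pp$ we use two textbook facts \cite[Theorems~8.1.6 and~9.3.2]{cls}. The first is the Euler sequence
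$$0\to\cO^{\oplus\rho}\to\bigoplus_l\cO(D_l)\to\cT_\pp\to0,$$
where $\rho$ is the Picard number and a rational function $h$ in $\cO(D_l)$ maps to $hx_l\partial_l$. The second is the vanishing, for the sheaves of Zariski forms,
\begin{equation}\label{e:van}
H^j(\pp,\widehat\Omega^i_\pp)=0\qquad\text{for } i\ne j.
\end{equation}

Given $u\in M$, let $H=\{n\in N_\RR:\langle u,n\rangle<0\}$, and call the generators in $H$ {\it negative}. A {\it hinge at $e$} is a cone whose only negative generator is $e$, where $\langle u,e\rangle=-1$. Two sets $I,J$ of generators are {\it apart} if no cone meets both. In that case, let $H^-$ be the part of $H$ covered by the cones missing $J$, and $H^+$ the part covered by the cones missing $I$.

\begin{lem}\label{l:main}
{\rm(a)} A convex subset of $H$ that meets both $H^-$ and $H^+$ meets a cone missing $I\cup J$.

{\rm(b)} If a hinge at $e$ contains $n$, then it contains $r(n)=n+\langle u,n\rangle e$, and hence the half-line $(n+\RR e)\cap\Hb=r(n)+\RR_{\ge0}e$.
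\end{lem}

\begin{proof}
(a) The sets $H^\pm$ are closed in $H$ and cover it. By connectedness, the convex set has a point in both. The smallest cone through this point misses $I\cup J$.

(b) The linear map $r$ kills $e$ and adds a nonnegative multiple of $e$ to each other generator of the hinge.
\end{proof}

\begin{defn}
We say that $u$ has a {\it chain} if its negative generators can be numbered $e_0,\dots,e_{s+1}$, with $s\ge1$, so that they lie in this order on a line on which $u=-1$.

No cone contains two nonconsecutive members of a chain, since a member between them would not span an edge of that cone. So for $1\le k\le s$, the open sets $\{x_{k+1}\cdots x_{s+1}\ne0\}$ and $\{x_0\cdots x_{k-1}\ne0\}$ cover $\pp$. The vector field
$$\delta_k=\chi^ux_k\partial_k$$
is regular on their intersection and defines a class $\theta_{u,k}\in H^1(\pp,\cT_\pp)$.
\end{defn}

\begin{pr}\label{p:basis}
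If $\pp$ is simplicial and $-K_\pp$ is nef, then the classes $\theta_{u,k}$, taken over all $u$ that have a chain, form a basis of $H^1(\pp,\cT_\pp)$.
\end{pr}

\begin{proof}
The Euler sequence and (\ref{e:van}) give $H^1(\cT_\pp)=\bigoplus_{l,u}H^1(\cO(D_l))_u$, where $u\in M$ is the weight. Fix $l$ and $u$, and let $Z$ be the set of $e_i$ for which $x_i$ has a negative exponent in $x_l\chi^u$. Then $\chi^u$ is a section of $\cO(D_l)$ on the affine chart of a cone exactly when the cone misses $Z$. So a cocycle of weight $u$ on these charts has the form $(b_{\tau'}-b_\tau)\chi^u$, with constants satisfying $b_\tau=b_{\tau'}$ whenever $\tau\cap\tau'$ meets $Z$. It is a coboundary exactly when $b$ is constant on the cones meeting $Z$. Thus $H^1(\cO(D_l))_u$ is the space of functions on $Z$ that are constant on each $Z\cap\tau$, modulo constants. It is spanned by the indicator functions of the partitions $Z=I\sqcup J$ into nonempty sets that are apart.

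Take such a partition, and let $e_i\in I$, $e_j\in J$. By Lemma~\ref{l:main}(a), some point $n$ of the segment $[e_i,e_j]$ lies in a cone missing $Z$. This cone has a negative generator, so by the definition of $Z$ it is a hinge at $e_l$. Let $\psi$ be the function that is linear on cones and equals $1$ at all generators. It is positive away from $0$, and it is convex because $-K_\pp$ is nef. By Lemma~\ref{l:main}(b),
$$0\le\psi(r(n))=\psi(n)+\langle u,n\rangle\le1-1=0.$$
Hence $r(n)=0$ and $\langle u,n\rangle=-1$, that is, $n=e_l$. Therefore $e_l$ lies strictly between any $e_i\in I$ and any $e_j\in J$, which forces $u=-1$ on all of them. So $u$ has a chain, and $I$, $J$ are its parts on the two sides of $e_l$.

Conversely, each inner member $e_l$ of a chain gives such a partition. The space $H^1(\cO(D_l))_u$ is then a line, spanned by the indicator function of $J$, whose image in $H^1(\cT_\pp)$ is $\theta_{u,l}$. All other summands vanish.
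\end{proof}

From now on, $X=\{f=0\}\subset\pp$ is a big and nef Cartier divisor. Let $\Sigma_X$ be the normal fan of its polytope. It is refined by $\Sigma$, and the support function of $\cO(X)$ is linear on its cones. Consequently, {\it on each cone of $\Sigma_X$, the exponents of a monomial of $f$ are the values at the generators of a linear function}.

For the rest of this section, let $\pp$ be simplicial and let $X$ be quasismooth, meaning that the $\partial_if$ have no common zero on $X$. This includes the nondegenerate hypersurfaces. Near a point of $X$, the variety $\pp$ is the quotient of a smooth germ by a finite group, and a local equation of $X$ is an invariant coordinate on that germ. So analytically $\pp$ is locally $X\times\CC$, and the sequence
\begin{equation}\label{e:normal}
0\to\cT_X\to\cT_\pp|_X\to\cO_X(X)\to0
\end{equation}
is exact. Since $H^1(\cO_\pp)=0$, all sections of $\cO_X(X)$ come from polynomials $A$ with $\deg A=\deg f$. The kernel of
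$$\iota:H^1(X,\cT_X)\to H^1(X,\cT_\pp|_X)$$
therefore consists of the {\it polynomial classes}, the Kodaira-Spencer classes of the pencils $f+\lambda A=0$.

It remains to express the classes $\gamma^l_B$ in our terms. Take a 2-dimensional cone $\sigma\in\Sigma_X$, a generator $e_l$ in its relative interior, and a monomial $B=\chi^u\prod_{e_i\in\sigma}x_i$ not divisible by $x_l$. All negative generators lie in $\sigma\cap\{u=-1\}$. Number the generators in $\sigma$ by consecutive integers, so that the negative ones are $e_0,\dots,e_{s+1}$. They form a chain if $s\ge1$. We set $\theta_{u,k}=0$ unless $1\le k\le s$.

Let $\sigma_a$ be the cone spanned by $e_a,e_{a+1}$, and let $V_a$ be the open set where $x_i\ne0$ for all $e_i\in\sigma\setminus\sigma_a$. Put $p=\mult(\sigma_{l-1})$, $q=\mult(\sigma_l)$ and $c=\mult(\sigma_{l-1}+\sigma_l)/(pq)$. Cramer's rule gives $e_{l-1}/p+e_{l+1}/q=ce_l$. Set
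$$\xi_{l-1}=\tfrac1p\,x_{l-1}\partial_{l-1},\qquad \xi_l=-\tfrac1q\,x_{l+1}\partial_{l+1},\qquad \xi_a=0\ \text{ otherwise}.$$
By definition \cite[Definition~1.1]{m2}, $\gamma^l_B\in H^1(X,\cT_X)$ is represented by the \v Cech differential of the rational cochain
\begin{equation}\label{e:cochain}
\chi^u\xi_a-\frac{\chi^u\xi_a(f)}{\partial_if}\,\partial_i\qquad\text{on } V_a\cap\{\partial_if\ne0\}.
\end{equation}

\begin{lem}\label{l:gamma}
We have $\iota(\gamma^l_B)=\bigl(\frac1p\theta_{u,l-1}-c\,\theta_{u,l}+\frac1q\theta_{u,l+1}\bigr)\big|_X$.
\end{lem}

\begin{proof}
A nonnegative linear function on $\sigma$ that vanishes at $e_l$ is zero. So a monomial of $f$ divisible by $x_{l\pm1}$ is divisible by $x_l$. Hence $x_ax_{a+1}$ divides $\xi_a(f)$, and the second term of (\ref{e:cochain}) is regular and can be dropped.

As a vector field on $\pp$, $x_i\partial_i$ depends linearly on $e_i$. So the jumps $\chi^u(\xi_k-\xi_{k-1})$ of the first term, across generators $e_k$ interior to $\sigma$, are $\delta_{l-1}/p$, $-c\delta_l$, $\delta_{l+1}/q$ for $k=l-1,l,l+1$, and zero otherwise. The cocycle with the single jump $\delta_k$ represents $\theta_{u,k}$ if $1\le k\le s$. For other $k$ it is a coboundary, because $\delta_k$ is regular on all the $V_a$ on one side of $e_k$.
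\end{proof}

\section{Regluing a toric variety and its hypersurface along a chain.}\label{s:d}

In this section we cut $\pp$ into a row of charts, reglue neighbors by the flows of the $\delta_k$, and write down the equation of the hypersurface in each chart. The complete fan $\Sigma$ need not be simplicial or projective, and the arguments work over any algebraically closed field.

Fix $u$ with a chain $e_0,\dots,e_{s+1}$. For $1\le k\le s$, the sets $I=\{e_0,\dots,e_{k-1}\}$ and $J=\{e_{k+1},\dots,e_{s+1}\}$ are apart and define $H_k^\pm\subset H$. Let $U_k^\pm\subset\pp$ be the open toric subvariety with the fan
$$\bigl\{\tau\in\Sigma:\ \tau\cap\Hb\subset\overline{H_k^\pm}\,\bigr\},$$
and put $W_k=U_k^-\cap U_k^+$. The sets $U_k^-$ increase with $k$, and $U_k^-$ misses $D_{k+1},\dots,D_{s+1}$. The sets $U_k^+$ decrease, and $U_k^+$ misses $D_0,\dots,D_{k-1}$. The flow of $\delta_k$ is the substitution
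$$\phi_k:\ x_k\mapsto x_k+t_kx_k\chi^u,\qquad x_i\mapsto x_i\quad(i\ne k).$$
Since $x_k\chi^u$ does not involve $x_k$, its inverse is obtained by changing the sign of $t_k$.

\begin{lem}\label{l:charts}
{\rm(a)} $U_k^-\cup U_k^+=\pp$.

{\rm(b)} The sets $|U_k^\pm|\cap\Hb$ are unions of half-lines $(n+\RR e_k)\cap\Hb$.

{\rm(c)} $\phi_k$ induces an automorphism of $W_k\times\Af^1$ over $\Af^1$.
\end{lem}

\begin{proof}
We use twice that a cone $\tau'$ through a relative interior point of $\tau\cap\Hb$ contains $\tau\cap\Hb$. This holds because $\tau\cap\tau'$ is a face of $\tau$.

(a) If a cone $\tau'$ meets $H$, then $\tau'\cap H$ is dense in $\tau'\cap\Hb$ and lies in $H_k^-$ or in $H_k^+$. Such cones cover $\Hb$, so every $\tau\cap\Hb$ lies in one of them.

(b) The same density shows that $|U_k^\pm|\cap\Hb=\overline{H_k^\pm}$. By Lemma~\ref{l:main}, a half-line $(n+\RR e_k)\cap H$ that meets both $H_k^-$ and $H_k^+$ lies in a hinge at $e_k$, and hence in both sets. So each $H_k^\pm$ is a union of such half-lines. Now take closures.

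(c) Let $\{e_i:x_i=0\}$ lie in a cone $\tau$ of the fan of $W_k$, and take $n$ in the relative interior of $\tau\cap\Hb$. By (b), $n+e_k$ lies in $H_k^-\cap H_k^+$, hence in a hinge $\tau'$ at $e_k$. By Lemma~\ref{l:main}(b), $\tau'$ contains $n$, and therefore $\tau\cap\Hb$. The function $x_k\chi^u$ is regular at $x$. If it vanishes there, $\phi_k$ fixes $x$. If not, all $e_i$ with $x_i=0$ lie in $\tau\cap\Hb\subset\tau'$. Since $\tau'$ contains $e_k$ and belongs to the fan of $W_k$, the point $x$ stays over $W_k$ however $x_k$ is changed. Finally, $\phi_k$ preserves degrees, so it descends to the quotient.
\end{proof}

Put $U_0^-=W_0=\emptyset$ and $U_0^+=U_{s+1}^-=\pp$, and define the charts
$$U_a=U_a^+\cap U_{a+1}^-,\qquad 0\le a\le s.$$
Then $U_{k-1}\cap U_k=W_k$, and Lemma~\ref{l:charts}(a) gives $U_a\setminus W_a=U_{a+1}^-\setminus U_a^-$.

Let $t=(t_1,\dots,t_s)\in\Af^s$. Start with $U_0\times\Af^s$. For $k=1,\dots,s$ in turn, attach $U_k\times\Af^s$ by identifying the point $(x,t)\in W_k\times\Af^s$ of the preceding chart with the point $(\phi_k(x),t)$ of the new one. Each step glues two schemes along an open set, so there is no cocycle condition. Call the result $\cP$.

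\begin{thm}\label{t:P}
The morphism $\cP\to\Af^s$ is flat and proper. Its fibers are integral, and the fiber over $0$ is $\pp$.
\end{thm}

\begin{proof}
Only properness needs an argument. By the valuative criterion \cite[Tag~0208]{st}, it suffices to show that each discrete valuation $v$ of the function field of $\cP$ that is nonnegative on $\CC[t]$ has exactly one center on $\cP$.

Write $\chi_a^m$ for the character $\chi^m$ of the $a$-th chart, and define $n_a\in N$ by $\langle m,n_a\rangle=v(\chi_a^m)$. For an open toric $U\subset U_a$, the valuation has a center on $U\times\Af^s$ if and only if $n_a\in|U|$, and then only one. The gluing reads
$$\chi_k^m=g^{\langle m,e_k\rangle}\chi_{k-1}^m,\qquad g=1+t_k\chi_{k-1}^u=(1-t_k\chi_k^u)^{-1}.$$
Thus $n_k=n_{k-1}+v(g)e_k$, and $v(g)=0$ unless both points lie in $\Hb$. By Lemma~\ref{l:charts}(b), the conditions $n_{k-1}\in|U_k^-|$ and $n_k\in|U_k^-|$ are equivalent. Call this condition $C_k$, and let $C_0$ be false and $C_{s+1}$ true. Testing with $n_a$ shows that $C_a$ implies $C_{a+1}$.

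Now $\cP$ is the disjoint union of the pieces $(U_{a+1}^-\setminus U_a^-)\times\Af^s$ of its charts. The $a$-th piece contains a center precisely when $C_{a+1}$ holds and $C_a$ fails. This happens for exactly one $a$.
\end{proof}

Suppose next that the chain lies in a cone of $\Sigma_X$. As the $e_k$ are collinear, the exponents of $x_0,\dots,x_{s+1}$ in each monomial of $f$ form a monotone sequence. Write $f=f^++f^-$, where these sequences are nondecreasing in $f^+$ and nonincreasing in $f^-$. We place $f^+$ in the first chart and $f^-$ in the last one, and transport both along the row:
\begin{equation}\label{e:F}
F_a=\phi_a^{-1}\cdots\phi_1^{-1}(f^+)+\phi_{a+1}\cdots\phi_s(f^-),\qquad 0\le a\le s.
\end{equation}

\begin{thm}\label{t:X}
The equations $F_a=0$ on $U_a\times\Af^s$ define a hypersurface $\cX\subset\cP$. It is flat and proper over $\Af^s$, and its fiber over $0$ is $X$.
\end{thm}

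\begin{proof}
Let $\mu$ be a Laurent monomial in which $x_k$ has exponent $b\ge0$. Then $\phi_k^{\pm1}(\mu)=\mu(1\pm t_k\chi^u)^b$ is a combination of the monomials $\mu\chi^{ju}$ with $0\le j\le b$. Multiplication by $\chi^u$ lowers every exponent along the chain by one, and lowers no other exponent. So if the exponents of $\mu$ along the chain are nondecreasing, those of $\mu\chi^{ju}$ are nondecreasing too, and they are nonnegative from $x_k$ on. By induction, only $x_0,\dots,x_{a-1}$ occur in the denominators of the first summand of (\ref{e:F}). By symmetry, only $x_{a+2},\dots,x_{s+1}$ occur in those of the second. Hence $F_a$ is a regular section of $\cO(X)$ on $U_a\times\Af^s$.

Since $\phi_k(F_k)=F_{k-1}$, the zero schemes glue, and $F_a=f$ at $t=0$. For every $t$, the terms of $F_a$ of highest degree in $x_0$ are those of $f$. So $\cX$ is an effective Cartier divisor that contains none of the integral fibers of $\cP$, and it is therefore flat. It is proper because it is closed in $\cP$.
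\end{proof}

\begin{ex}
For the resolved Fermat octic in $\mathbb P(1,1,2,2,2)$ we have
$$f=x_0^8x_1^4+x_1^4x_2^8+x_3^4+x_4^4+x_5^4,$$
where $x_1$ is the exceptional coordinate. Take $\chi^u=x_3/(x_0x_1x_2)$, so that $s=1$, and $f^-=x_0^8x_1^4$. Then
\begin{align*}
F_0&=x_0^4(x_0x_1+tx_3/x_2)^4+x_1^4x_2^8+x_3^4+x_4^4+x_5^4,\\
F_1&=x_0^8x_1^4+x_2^4(x_1x_2-tx_3/x_0)^4+x_3^4+x_4^4+x_5^4.
\end{align*}
With $t=2\lambda$, this is the family of Katz and Morrison as presented in \cite[Example~2.1]{m2}.
\end{ex}

\begin{rem}\label{r:charts}
Over the $t_k$-axis, $\cP$ is $U_k^-\times\Af^1$ and $U_k^+\times\Af^1$ glued by $\phi_k$. This is the construction of \cite{m2}, except that the charts used there in the Calabi-Yau case are $\{x_{k+1}\cdots x_{s+1}\ne0\}$ and $\{x_0\cdots x_{k-1}\ne0\}$. The flow need not preserve their intersection. For example, take the weak del Pezzo surface with
$$e_0,\dots,e_4=(-1,1),\ (0,1),\ (1,1),\ (1,0),\ (0,-1),\qquad u=(0,-1).$$
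For $t_1=-1$, the map $\phi_1$ sends $x=(1,1,1,0,1)$ to $(1,0,1,0,1)$. The latter represents no point of $\pp$, since no cone contains $e_1$ and $e_3$. The product with $\mathbb P^2$ is an example with $d=4$.
\end{rem}

\section{The Kodaira-Spencer classes of the families.}\label{s:k}

We now match the families of Section~\ref{s:d} with the classes of Section~\ref{s:i}. For a family glued from products, the Kodaira-Spencer class is that of the derivative of the transition maps. The shape of the equations (\ref{e:F}) will play no role.

\begin{thm}\label{t:KS}
Let $X$ be a big and nef Cartier divisor in a complete toric variety $\pp$. For each $u$ whose chain lies in a cone of $\Sigma_X$, let $\cX\subset\cP\to\Af^s$ be the families of Section~\ref{s:d}.

{\rm(a)} The Kodaira-Spencer map of $\cP$ sends $\partial/\partial t_k$ to $\theta_{u,k}$.

{\rm(b)} Let $\pp$ be simplicial and $X$ quasismooth. Then the Kodaira-Spencer map of $\cX$ sends $\partial/\partial t_k$ to a class $\kappa_{u,k}\in H^1(X,\cT_X)$ with $\iota(\kappa_{u,k})=\theta_{u,k}|_X$. In the notation of Lemma~\ref{l:gamma}, and with $\kappa_{u,k}=0$ unless $1\le k\le s$,
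\begin{equation}\label{e:match}
\gamma^l_B\equiv\tfrac1p\,\kappa_{u,l-1}-c\,\kappa_{u,l}+\tfrac1q\,\kappa_{u,l+1}
\end{equation}
modulo polynomial classes. So each $\gamma^l_B$ is either polynomial or, up to a polynomial class, realized by the restriction of $\cX\subset\cP$ to a line in $\Af^s$.

{\rm(c)} Let moreover $X$ be anticanonical and $d\ge4$. Then the $\kappa_{u,k}$ form a basis of $H^1(X,\cT_X)$ modulo polynomial classes. Together with pencils $f+\lambda A=0$, the families over the coordinate axes thus realize a basis of $H^1(X,\cT_X)$ by proper flat deformations over $\Af^1$.
\end{thm}

\begin{proof}
(a) Over the $t_k$-axis, the only transition map is $\phi_k$, from $U_k^-$ to $U_k^+$. Its derivative at $t_k=0$ is $\delta_k$.

(b) Restrict to the $t_k$-axis and work modulo $t_k^2$. On a small affine open subset of $U_k^\pm$, the ideal of $\cX$ is $(h+t_kh')$, where $h$ is an equation of $X$. By (\ref{e:normal}), there is a vector field $\nu$ on this subset with $\nu(h)\equiv h'$ modulo $h$. The automorphism $1+t_k\nu$ carries the ideal $(h)$ to $(h+t_kh')$. Changing the local trivializations of $\cP$ by these automorphisms changes its cocycle by a coboundary. The new trivializations restrict to trivializations of $\cX$, so the new cocycle restricts on $X$ to the cocycle of $\cX$. This proves $\iota(\kappa_{u,k})=\theta_{u,k}|_X$. Formula (\ref{e:match}) follows from Lemma~\ref{l:gamma}, since $\ker\iota$ consists of the polynomial classes.

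(c) Here $\Sigma_X$ is the fan over the faces of the convex hull of the generators. A chain lies on the face where $u=-1$, so every chain lies in a cone of $\Sigma_X$. The reflexive sheaves $\cT_\pp(-X)=\cT_\pp(K_\pp)$ and $\widehat\Omega^{d-1}_\pp$ are isomorphic, because they are so on the smooth locus. Since $d\ge4$, their $H^1$ and $H^2$ vanish by (\ref{e:van}). Restriction is therefore an isomorphism
$$H^1(\pp,\cT_\pp)\cong H^1(X,\cT_\pp|_X).$$
By Proposition~\ref{p:basis} and (b), the classes $\iota(\kappa_{u,k})$ form a basis of the right side. Hence the $\kappa_{u,k}$ form a basis of $H^1(X,\cT_X)/\ker\iota$.
\end{proof}

\begin{rem}\label{r:match}
In \cite[Section~3]{m2}, where $t_l=2\lambda$, the matching formula is stated with the middle term of (\ref{e:match}) only. This is correct when $e_l$ is the only generator interior to $\sigma$. If there are more, part (c) shows that the omitted terms do not vanish in the Calabi-Yau case. The single regluings still realize a basis, but $\gamma^l_B$ itself is obtained by regluing at the neighbors of $e_l$ as well.

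The condition $d\ge4$, which says that $\dim X\ge3$, is tacit in the basis statement of \cite{m2}. For $d=3$ that statement fails: $\mathbb P^3$ has no chains, and the polynomial classes of a quartic surface span only $19$ of the $20$ dimensions.
\end{rem}

\end{document}
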